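\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\widetilde\lambda}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\FC}{FC}

\title[Radicals of biduals and Moore groups]{The two Arens products on $L^1(G)^{**}$ have the same radical only for Moore groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

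\begin{document}

\begin{abstract}
Let $G$ be a locally compact group. We prove that the Jacobson radicals of $L^1(G)^{**}$ for the two Arens products are incomparable whenever $G$ has an infinite-dimensional irreducible unitary representation. The remaining groups, the Moore groups, are exactly those for which the two prime radicals agree, and these then agree for every weight on $G$. The same characterisation fails for the Jacobson radical: we find a compact group and an abelian group whose direct product has two different Jacobson radicals.
\end{abstract}

\maketitle

\section{Introduction}

The multiplication of a Banach algebra extends to its bidual in two natural ways, the Arens products $\Box$ and $\Diamond$. For the group algebra of an infinite locally compact group these products differ, but they may still share much of their ideal structure. For instance, they have the same Jacobson radical when the group is abelian or compact.

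Dales and Lau \cite[Chapter 14, Question 3]{DL} asked whether the two Jacobson radicals of $L^1(G,\omega)^{**}$ can differ for some locally compact group $G$ and weight $\omega$. White \cite{W3} showed that they can, using a carefully built non-symmetric weight on the free group $\mathbb F_3$. He left open the case of symmetric weights, and in particular that of $\omega=1$. We study the following more precise problem.

\begin{question}\label{Q}
For which locally compact groups $G$ are the radicals of $L^1(G)^{**}$ independent of the choice of Arens product?
\end{question}

Write $\rad_\Box(G,\omega)$ and $\nil_\Box(G,\omega)$ for the Jacobson radical and the prime radical of $(L^1(G,\omega)^{**},\Box)$, and similarly for $\Diamond$. We omit $\omega$ when $\omega=1$. The prime radical of a Banach algebra is the sum of its nilpotent ideals, and so lies in the Jacobson radical. Recall that $G$ is a \emph{Moore group} if all of its irreducible unitary representations are finite-dimensional.

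\begin{theorem}\label{A}
The following are equivalent for a locally compact group $G$:
\begin{enumerate}
\item[\rm(a)] $G$ is a Moore group;
\item[\rm(b)] $\nil_\Box(G,\omega)=\nil_\Diamond(G,\omega)$ for every weight $\omega$ on $G$;
\item[\rm(c)] $\nil_\Box(G)\subseteq\rad_\Diamond(G)$.
\end{enumerate}
If $G$ is not a Moore group, then neither of $\rad_\Box(G)$ and $\rad_\Diamond(G)$ contains the other.
\end{theorem}

Thus the radicals differ, without any weight, for every group outside a narrow and well understood class. For example, they differ for every connected group that is not of the form $\R^n\times K$ with $K$ compact. For many groups we obtain a full answer to Question \ref{Q}.

\begin{corollary}\label{B}
Let $G$ be a Lie group, with any number of components, that has no non-trivial compact connected semisimple normal subgroup. Then $\rad_\Box(G)=\rad_\Diamond(G)$ if and only if $G$ is virtually abelian. In that case $\rad_\Box(G,\omega)=\rad_\Diamond(G,\omega)$ for every weight $\omega$.
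\end{corollary}

These results suggest that the Jacobson radicals should agree for all Moore groups. Our second theorem disproves this.

\begin{theorem}\label{C}
There are a compact metrisable group $K$ and a countable discrete abelian group $\Gamma$ such that $\rad_\Box(K\times\Gamma)\neq\rad_\Diamond(K\times\Gamma)$.
\end{theorem}

We use several earlier ideas. The plan of finding an element that generates a square-zero left ideal for $\Box$, and then bounding $\Diamond$-powers from below, is that of \cite{W3}. Invariant means and annihilators have been known as sources of radical elements since \cite{CY,Gr}, and invariant means on subgroups were exploited in \cite{W1,W2}. For non-amenable groups we replace invariant means by minimal idempotents. The rigidity of these idempotents is the principle behind Hamana's injective envelopes \cite{Ha}; see also \cite{HHN}.

Section 2 contains background, and Section 3 outlines the proof and makes some reductions. In Section 4 we give four constructions that separate the radicals. In Section 5 we show that together they cover all non-Moore groups. The results above are proved in Section 6.

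\section{Background and Notation}

\subsection{Groups}
Groups are locally compact, with identity $1$. Representations are continuous and unitary. We write $G_0$ for the identity component of $G$, $Z(G)$ for its centre, $C_G(\cdot)$ for centralisers, and $[x,y]=xyx^{-1}y^{-1}$. The Haar probability measure of a compact subgroup $K$ is $m_K$. Discrete groups count as Lie groups. A \emph{SIN group} is one with a base of conjugation-invariant neighbourhoods of $1$. If $N$ is normal in $G$ and $\chi\colon N\to\T$ is a character, then $\chi^g(u)=\chi(gug^{-1})$. For discrete $G$, the subgroup of elements with finitely many conjugates is $\FC(G)$.

We use the following known results.
\begin{enumerate}
\item[(G1)] The restriction of an irreducible representation of $G$ to an open subgroup $H$ of finite index is a finite sum of irreducible representations (Clifford theory). So its commutant is finite-dimensional, and $G$ is a Moore group if $H$ is.
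\item[(G2)] A SIN group has arbitrarily small compact normal subgroups with Lie quotient. A connected SIN group has the form $\R^n\times K$ with $K$ compact \cite{GM}.
\item[(G3)] A discrete Moore group is virtually abelian \cite{Th}. A Lie Moore group has an open subgroup $H$ of finite index with $H/Z(H)$ compact \cite{Mo}.
\item[(G4)] A Moore group has an open normal subgroup $H$ of finite index such that $\overline{[H,H]}$ is compact and the finite-dimensional representations of $H$ separate its points \cite{Rob}.
\item[(G5)] If $G$ is discrete and $\Delta=\FC(G)$, then every finite subset of $\Delta/Z(\Delta)$ has finite normal closure in $G/Z(\Delta)$. Indeed, $\Delta/Z(\Delta)$ is a torsion group by a theorem of Baer, and Dicman's lemma applies \cite[\S14.5]{Ro}.
\end{enumerate}

\subsection{Banach Algebras}
A \emph{weight} is a continuous submultiplicative function $\omega\colon G\to(0,\infty)$ with $\omega(1)=1$. Let $\A=L^1(G,\omega)$. Convolution by an element of $\A$, or by a compactly supported measure, extends weak*-continuously to $\A^{**}$, and we still denote it by $*$. If $a_\alpha\to\Phi$ and $b_\beta\to\Psi$ in the weak*-topology, then
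\begin{equation}\label{Arens}
\Phi\Box\Psi=\lim_\alpha\lim_\beta a_\alpha*b_\beta,\qquad
\Phi\Diamond\Psi=\lim_\beta\lim_\alpha a_\alpha*b_\beta .
\end{equation}
Weak*-limits of bounded nets are always taken along a fixed ultrafilter containing the tails of the index set. Inversion in $G$ induces an anti-isomorphism from $L^1(G,\omega)$ onto $L^1(G,\check\omega)$, where $\check\omega(x)=\omega(x^{-1})$. Its second adjoint interchanges the radicals for $\Box$ with those for $\Diamond$.

The formula $\langle\lambda\cdot\Phi,a\rangle=\langle\Phi*a,\lambda\rangle$ makes $\A^*$ a contractive right module over $(\A^{**},\Diamond)$. Suppose that $\omega=1$, and let $(e_\kappa)$ be an approximate identity of probability densities. For a bounded sequence of measures $(\nu_n)$, put $\Phi=\lim_\kappa\lim_n\nu_n*e_\kappa$. We call $\Phi$ the \emph{limit} of $(\nu_n)$. It satisfies $\Phi*a=\lim_n\nu_n*a$ for $a\in\A$, so that
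\begin{equation}\label{action}
\lambda\cdot\Phi\ \text{ is the weak*-limit of the functions }\ t\mapsto\int\lambda(st)\,d\nu_n(s).
\end{equation}

We write $\rad$ and $\nil$ for the Jacobson and prime radicals of an algebra. Either radical of an ideal is the intersection of that ideal with the radical of the whole algebra. For a Banach algebra $\B$, Dixon \cite{Di} proved that $\nil\B$ is the sum of the nilpotent ideals. Thus $b\in\nil\B$ if and only if $b\B$, or equivalently $\B b$, is nilpotent. Finally, if $\mathcal R*F$ is a crossed product of a unital complex algebra by a finite group, then
\begin{equation}\label{crossed}
\rad(\mathcal R*F)=(\rad\mathcal R)*F,\qquad \nil(\mathcal R*F)=(\nil\mathcal R)*F,
\end{equation}
by theorems of Villamayor and of Fisher and Montgomery; see \cite[\S4]{Pa}.

\section{Outline of the Proof}

Call $G$ \emph{balanced} if $\nil_\Box(G)\subseteq\rad_\Diamond(G)$. Most of our work goes into showing that balanced groups are Moore groups. In each of four situations we construct $\Phi\in L^1(G)^{**}$ such that
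\begin{enumerate}
\item $\Phi\Box\Psi\Box\Phi=0$ for every $\Psi\in L^1(G)^{**}$;
\item $\|\Phi^{\Diamond k}\|\geq1$ for every $k\in\N$.
\end{enumerate}
Such an element shows that $G$ is not balanced. We usually verify (2) as follows.

\begin{lemma}\label{lower}
Let $\Phi\in\A^{**}$, and let $\X$ be a non-zero subspace of $\A^*$. Suppose that for each $\lambda\in\X$ there is $\tl\in\X$ with $\|\tl\|\leq\|\lambda\|$ and $\tl\cdot\Phi=\lambda$. Then $\Phi$ satisfies {\rm(2)}.
\end{lemma}

\begin{proof}
By iteration, each $\lambda\in\X$ equals $\lambda'\cdot\Phi^{\Diamond k}$ for some $\lambda'$ with $\|\lambda'\|\leq\|\lambda\|$.
\end{proof}

To bring a given group into one of the four situations, we pass to subgroups and quotients by means of the next two lemmas.

\begin{lemma}\label{index}
Let $H$ be an open normal subgroup of $G$ with a finite transversal $T$. Then
$$\rad_\Box(G,\omega)=\bigoplus_{t\in T}\rad_\Box(H,\omega|_H)*\delta_t,$$
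and likewise for the other three radicals. Consequently, every open subgroup of finite index in a balanced group is balanced.
\end{lemma}

\begin{proof}
Fix an Arens product. The formal direct sum $\C[G]\oplus L^1(G,\omega)^{**}$ is a unital algebra in which the second summand is an ideal. It is a crossed product of $\C[H]\oplus L^1(H,\omega|_H)^{**}$ by $G/H$. Apply \eqref{crossed} and intersect with the ideal to get the formula. It follows that $G$ is balanced if and only if $H$ is. For a subgroup that is not normal, apply this twice, using its normal core.
\end{proof}

\begin{lemma}\label{quotient}
If $G$ is balanced and $N$ is a closed amenable normal subgroup, then $G/N$ is balanced.
\end{lemma}

\begin{proof}
Since $N$ is amenable, the kernel of the canonical surjection $q\colon L^1(G)\to L^1(G/N)$ has a bounded right approximate identity \cite{Re}. Its weak*-limit $E\in\ker q^{**}$ satisfies $\Theta\Box E=\Theta$ for all $\Theta\in\ker q^{**}$. Suppose that $q^{**}\Phi_0\in\nil_\Box(G/N)$, and put $\Phi=\Phi_0-E\Box\Phi_0$. Some power of $\Phi\Box L^1(G)^{**}$ lies in $\ker q^{**}$, and $(\ker q^{**})\Box\Phi=0$. Hence $\Phi\in\nil_\Box(G)\subseteq\rad_\Diamond(G)$. As $q^{**}$ is a surjective $\Diamond$-homomorphism, $q^{**}\Phi_0=q^{**}\Phi$ lies in $\rad_\Diamond(G/N)$.
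\end{proof}

For a Moore group we compare the two products through matrix algebras over a commutative Banach algebra, on whose bidual they are opposite to one another. This comparison preserves nilpotence, but it gives no uniform control of norms. Theorem \ref{C} exploits that gap. The element constructed there is assembled from infinitely many members of the prime radical, whose sum converges in norm once it is multiplied on the right by $\Psi\Box\Phi$.

\section{Four Ways to Separate the Radicals}

In this section $\A=L^1(G)$.

\begin{proposition}\label{SIN}
A group that is not a SIN group is not balanced.
\end{proposition}

\begin{proof}
We find $\Phi$ satisfying (2) and $\A*\Phi=0$. The latter gives $\A^{**}\Box\Phi=0$, and hence (1).

First we reduce to the second countable case. There is $\phi\in C_c(G)$ such that the functions $u\mapsto\phi(x^{-1}ux)$, for $x\in G$, are not equicontinuous at $1$. Their restrictions to a compact neighbourhood of $1$ are therefore not totally bounded in the uniform norm. By the Arzel\`a--Ascoli theorem, some countable subfamily is not equicontinuous there. Let $H$ be an open $\sigma$-compact subgroup containing this neighbourhood, the support of $\phi$, and the corresponding elements $x$. By the Kakutani--Kodaira theorem \cite[Theorem 8.7]{HR}, $H$ has a compact normal subgroup $L$ such that $H/L$ is second countable and $\phi$ is constant on cosets of $L$. Then $H/L$ is not a SIN group. Identify $L^1(H/L)$ with the subalgebra $m_L*L^1(H)$ of $\A$. Since $L^1(H)$ contains an approximate identity for $\A$, an element $\Phi$ that works for $H/L$ also works for $G$.

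So let $G$ be second countable, and write it as the union of an increasing sequence of compact sets $C_n$.

\smallskip\noindent
\underline{Case 1.} There is no compact invariant neighbourhood of $1$.

Then there are $u_n\to1$ and $x_n\in G$ with $x_n^{-1}u_nx_n\to\infty$. This forces $x_n\to\infty$. After passing to a subsequence of the pairs $(u_n,x_n)$, we may assume that all the sets $x_nC_n$ and $u_nx_nC_n$ are pairwise disjoint. Let $\Phi$ be the limit of $\nu_n=(\delta_1-\delta_{u_n})*\delta_{x_n}$. Since $\|a*\nu_n\|\to0$ for $a\in\A$, we have $\A*\Phi=0$. Given $\lambda\in L^\infty(G)$, define
\begin{equation}\label{lift}
\tl(x_nt)=\lambda(t)\quad(n\in\N,\ t\in C_n),\qquad \tl=0\ \text{elsewhere}.
\end{equation}
Then $\tl\cdot\Phi=\lambda$ by \eqref{action}, and Lemma \ref{lower} applies.

\smallskip\noindent
\underline{Case 2.} There is a compact invariant neighbourhood $W$ of $1$.

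Now $G$ is unimodular, and $\gamma(x)f=\delta_x*f*\delta_{x^{-1}}$ is a representation on $L^2(G)$. Let $\mathcal H_c$ be the space of vectors with relatively compact orbit. For $f\in\mathcal H_c$ and $\eps>0$, the set
$$\{u\in G:\|\delta_u*\gamma(x)f-\gamma(x)f\|_2\leq\eps\text{ for all }x\in G\}$$
is a closed invariant neighbourhood of $1$. It is compact if $f=1_W$ and $\eps$ is small. The intersection of all these sets is the compact normal subgroup $K$ of those $u$ that fix $\mathcal H_c$ pointwise under left translation. If $K$ were trivial, their finite intersections would form a base at $1$. Hence $K\neq\{1\}$.

Put $z=\delta_1-m_K$, a non-zero central idempotent measure. The space $z*L^2(G)$ is $\gamma$-invariant and orthogonal to $\mathcal H_c$, so it has no non-zero finite-dimensional subrepresentation. By the standard characterisation of weak mixing \cite{BR}, there is a sequence $(x_n)$ such that $\gamma(x_n)\to0$ weakly on this space. Necessarily $x_n\to\infty$, so we may assume that $C_n=KC_n$ and that the sets $x_nC_n$ are disjoint. Let $\Phi$ be the limit of $\nu_n=\delta_{x_n}*z$.

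Let $a,b\in C_c(G)$, with $b$ supported in $W$. The functions $a*\gamma(x_n)(z*b)$ are uniformly bounded, are supported in the compact set $(\operatorname{supp}a)KW$, and tend to $0$ pointwise. Thus $\|a*\nu_n*b\|_1\to0$. The approximate identity may be chosen to consist of such functions $b$, and so $\A*\Phi=0$. Finally, let $\X$ consist of those $\lambda\in L^\infty(G)$ whose averages over the cosets of $K$ vanish. For $\lambda\in\X$, the function \eqref{lift} belongs to $\X$ and satisfies $\tl\cdot\Phi=\lambda$. Lemma \ref{lower} applies again.
\end{proof}

\begin{proposition}\label{rec}
Let $G$ be a Lie group, $N$ a closed amenable normal subgroup, and $\chi\colon N\to\T$ a continuous character. Suppose that there is a sequence $(g_n)$ in $G$, whose image lies in a discrete subgroup of $G/N$, such that $\chi^{g_n}\neq\chi$ for all $n$ and $\chi^{g_n}\to\chi$ pointwise. Then $G$ is not balanced.
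\end{proposition}

\begin{proof}
We may assume that the $\chi^{g_n}$ are distinct. Then so are the cosets $g_nN$, which therefore tend to infinity in $G/N$. Let $H$ be an open $\sigma$-compact subgroup containing all the $g_n$, written as an increasing union of compact sets $C_n$. Passing to a subsequence of $(g_n)$, we make the sets $g_nNC_n$ pairwise disjoint.

By amenability there is a net of compactly supported probability measures $p_\alpha$ on $N$ that is asymptotically invariant in norm on both sides, uniformly on compact sets. Put $\beta_\alpha=\overline\chi p_\alpha$. Then, uniformly for $u$ in compact subsets of $N$,
\begin{equation}\label{Reiter}
\|\delta_u*\beta_\alpha-\chi(u)\beta_\alpha\|\to0,\qquad\|\beta_\alpha*\delta_u-\chi(u)\beta_\alpha\|\to0.
\end{equation}
Define
$$\gamma_n=\frac1n\sum_{i=n+1}^{2n}\delta_{g_i},\qquad \Phi=\lim_\kappa\lim_n\lim_\alpha\beta_\alpha*\gamma_n*e_\kappa.$$

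We first prove (1). For a compactly supported measure $\sigma$ on $N$, let $h_\sigma(g)=\int\chi(g^{-1}ug)\,d\sigma(u)$. By \eqref{Reiter}, $\|\sigma*\delta_g*\beta_\alpha-h_\sigma(g)\delta_g*\beta_\alpha\|\to0$ uniformly for $g$ in compact sets. Hence
\begin{equation}\label{mult}
\sigma*a*\Phi=(h_\sigma a)*\Phi\qquad(a\in\A).
\end{equation}
Fix $n$, and let $i,l$ range over $\{n+1,\dots,2n\}$. Choose a finite set $F\subseteq N$ and $\eps>0$ with $\max_F|\chi^{g_i}-\chi^{g_l}|\geq2\eps$ whenever $i\neq l$. Let $\sigma$ be one of the $\beta_\alpha$, chosen so that $\|\delta_u*\sigma-\chi(u)\sigma\|\leq\eps/n$ for all $u\in\bigcup_ig_iFg_i^{-1}$. Integrating the character $\chi^{(g_ig)^{-1}}$ against these measures gives
$$|\chi(g^{-1}vg)-\chi^{g_i}(v)|\,|h_\sigma(g_ig)|\leq\eps/n\qquad(v\in F,\ g\in G).$$
So for each $g$ there is at most one $i$ with $|h_\sigma(g_ig)|>1/n$. By \eqref{mult}, $\|\sigma*\gamma_n*a*\Phi\|\leq2\|a\|/n$ for all $a\in\A$. Taking weak*-limits, we obtain
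$$\|\sigma*\gamma_n*e_\kappa*(\Psi\Box\Phi)\|\leq2\|\Psi\|/n\qquad(\Psi\in\A^{**}).$$
Since $\int\chi\,d\sigma=1$, we have $\|\beta_\alpha*\sigma-\beta_\alpha\|\to0$. Thus $\lim_\alpha\beta_\alpha*\gamma_n*e_\kappa*(\Psi\Box\Phi)$ also has norm at most $2\|\Psi\|/n$. Taking limits in $n$ and $\kappa$ gives $\Phi\Box\Psi\Box\Phi=0$.

For (2), let $\X$ consist of the classes of bounded Borel functions $\lambda$ that vanish off $NH$ and satisfy $\lambda(ut)=\chi(u)\lambda(t)$ for all $u\in N$ and $t\in G$. For such functions $\int\lambda(ut)\,d\beta_\alpha(u)=\lambda(t)$, so $\lambda\cdot\Phi$ is the weak*-limit of $t\mapsto\int\lambda(st)\,d\gamma_n(s)$. Countably many local sections of $NH\to NH/N$ provide a Borel map $r\colon NH\to N$ with $r(ut)=ur(t)$. In particular $\X\neq0$, as it contains $\chi\circ r$. Given $\lambda\in\X$, define
$$\tl(g_nt)=\chi^{g_n}(r(t))\,\overline{\chi(r(t))}\,\lambda(t)\quad(n\in\N,\ t\in NC_n),\qquad\tl=0\ \text{elsewhere}.$$
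Then $\tl\in\X$, and $\tl(g_nt)\to\lambda(t)$ for every $t\in G$. By dominated convergence $\tl\cdot\Phi=\lambda$, and Lemma \ref{lower} applies.
\end{proof}

\begin{proposition}\label{ICC}
Let $G$ be a discrete group with a non-trivial quotient $Q$ such that $\FC(Q)=\{1\}$. Then $G$ is not balanced.
\end{proposition}

\begin{proof}
The means on $\ell^\infty(G)$ form a compact right topological semigroup $S$ under $\Box$. So there is an idempotent $E\in S$ such that $E\Box S\Box E$ is a group \cite[Chapters 1--2]{HS}. This group is convex. If $M$ belongs to it and $M'$ is the inverse of $\frac12(E+M)$, then $E=\frac12(M'+M'\Box M)$. The identity $E$ of the Banach algebra $E\Box\A^{**}\Box E$ has norm one, and is therefore an extreme point of the unit ball \cite{BK}. It follows that $M'=M=E$. As the means span $\A^{**}$,
\begin{equation}\label{rigid}
E\Box\Psi\Box E=\langle\Psi,1\rangle E\qquad(\Psi\in\A^{**}).
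\end{equation}

For finite $F\subseteq Q$, let $D_F$ be the set of $x\in Q$ such that $(s,t)\mapsto sxt$ is injective on $F\times F$. Its complement is a finite union of cosets of centralisers of non-identity elements. These have infinite index, and by B.~H.~Neumann's lemma no group is a finite union of cosets of subgroups of infinite index. Hence $D_F\cap gD_F\neq\emptyset$ for all $g\in Q$, so that $|D_F|=|Q|$. By a recursion of length $|Q|$ we may now choose $x_{F,0},x_{F,1}\in D_F$, for all finite $F$, so that the sets $Fx_{F,i}F$ are pairwise disjoint.

Direct the sets $F$ by inclusion, and let $M_i\in S$ be the weak*-limit of point masses at preimages of the $x_{F,i}$. Put $\Phi=E\Box(M_0-M_1)$. Then (1) follows from \eqref{rigid}. Let $\X=\ell^\infty(Q)\subseteq\ell^\infty(G)$. Given $\lambda\in\X$, set $\tl(sx_{F,0}t)=\lambda(t)$ for all $F$ and all $s,t\in F$, and $\tl=0$ elsewhere on $Q$. Then
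$$\langle\delta_s*(M_0-M_1)*\delta_t,\tl\rangle=\lambda(t)\qquad(s,t\in G).$$
Applying $E$ in the variable $s$ gives $\tl\cdot\Phi=\lambda$. Now use Lemma \ref{lower}.
\end{proof}

\begin{proposition}\label{sum}
Let $G$ be a discrete group with finite non-abelian normal subgroups $Q_1,Q_2,\dots$ whose product is direct. Then $G$ is not balanced.
\end{proposition}

\begin{proof}
A non-abelian group whose subgroups are all normal contains the quaternion group \cite[5.3.7]{Ro}, and the diagonal in the square of the quaternion group is not normal. So, after multiplying the $Q_l$ together in pairs, we may assume that each $Q_l$ has a subgroup $L_l$ that is not normal in $Q_l$.

For $n\in\N$, let $P_n$ be a product of $n$ of the $Q_l$, let $H_n$ be the product of the corresponding $L_l$, and let $d=[P_n:H_n]$. Let $T_n$ be a finite product of further groups $Q_l$, containing distinct non-identity elements $t_1,\dots,t_d$. No $Q_l$ is to be used twice. Using normalised counting measure, choose an orthonormal basis $h_1,\dots,h_d$ of $L^2(H_n\backslash P_n)$ with $|h_i|=1$; the characters of any cyclic group structure on this set will do. Put
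$$\alpha_n=\frac1d\sum_{i=1}^d(h_im_{P_n})*\delta_{t_i},\qquad f_n=m_{H_1}*\dots*m_{H_{n-1}}*\alpha_n,\qquad\Phi=\lim_nf_n.$$
Note that $\|\alpha_n\|=1$ and $m_{H_n}*\alpha_n=\alpha_n$.

Let $g\in G$. The group $gL_lg^{-1}$, acting on the right, fixes a coset $L_ly$ in $Q_l$ only if $gL_lg^{-1}=y^{-1}L_ly$. So it fixes at most half of the cosets, and has at most $\frac34[Q_l:L_l]$ orbits. Right convolution by $m=m_{gH_ng^{-1}}$ is therefore an orthogonal projection on $L^2(H_n\backslash P_n)$ of rank at most $(3/4)^nd$. For $n<n'$ we have $f_{n'}=m_{H_n}*f_{n'}$, and hence
$$\|f_n*\delta_g*f_{n'}\|\leq\|\alpha_n*m\|\leq\Big(\frac1d\sum_{i=1}^d\|h_i*m\|_2^2\Big)^{1/2}\leq(3/4)^{n/2}.$$
This is uniform in $g$, so (1) follows from \eqref{Arens}.

Define $\lambda_n$ on $P_nT_n$ by $\lambda_n(yt_i)=\overline{h_i(y)}$ for $y\in P_n$, and $\lambda_n=1$ elsewhere. Let $\lambda=\bigotimes_n\lambda_n$ on the product of the groups $P_nT_n$, extended by zero to $G$. If $n_1>\dots>n_k$, then $f_{n_1}*\dots*f_{n_k}$ is the tensor product of $\alpha_{n_1},\dots,\alpha_{n_k}$ and the measures $m_{H_n}$ for the remaining $n<n_1$. Its pairing with $\lambda$ is $1$. By \eqref{Arens}, $\langle\Phi^{\Diamond k},\lambda\rangle=1$, which gives (2).
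\end{proof}

\section{Balanced Groups Are Moore Groups}

We begin with a balanced discrete group $G$. By Proposition \ref{ICC}, the transfinite series defined by $\Delta_0=\{1\}$ and $\Delta_{\nu+1}/\Delta_\nu=\FC(G/\Delta_\nu)$, with unions at limit ordinals, reaches $G$. Its factors are amenable, so $G$ is amenable. By Lemmas \ref{index} and \ref{quotient}, all quotients of finite-index subgroups of $G$ are balanced. Moreover:
\begin{enumerate}
\item[$(\dagger)$] if $M\subsetneq N$ are normal subgroups of $G$, then some $u\in N\setminus M$ has only finitely many conjugates modulo $M$.
\end{enumerate}
To see this, take $u$ in the first term of the series that meets $N\setminus M$.

\begin{lemma}\label{spec}
Let $\pi$ be an irreducible representation of a balanced discrete group $G$, and let $N$ be an abelian normal subgroup. Then $\pi(N)$ commutes with the image of some subgroup of finite index.
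\end{lemma}

\begin{proof}
For $M\leq N$, let $X_M\subseteq\widehat M$ be the spectrum of the C*-algebra generated by $\pi(M)$. The restriction maps between these spectra are surjective. Call $M$ \emph{small} if it is normal in $G$ and $X_M$ is finite. In that case $G$ acts transitively on $X_M$, by irreducibility, and the image of the kernel of this action commutes with $\pi(M)$. So it suffices to show that $N$ is small.

A product of two small subgroups is small. Suppose that $|X_M|$ is unbounded over small $M$. Then there are small subgroups $M_1\leq M_2\leq\cdots$ with $|X_{M_n}|$ strictly increasing. Take $\chi\in X_{\bigcup M_n}$. By transitivity, every fibre of $X_{M_{n+1}}\to X_{M_n}$ has more than one point, and there is $g_n\in G$ such that $\chi^{g_n}$ agrees with $\chi$ on $M_n$ but not on $M_{n+1}$. This contradicts Proposition \ref{rec}. Hence $|X_M|$ is bounded, and the union of all the small subgroups is small. Denote it by $M$.

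Suppose that $M\neq N$, and take $u$ as in $(\dagger)$. The elements that fix $uM$ under conjugation and fix every point of $X_M$ form a subgroup $G_1$ of finite index, in which $M'=\langle M,u\rangle$ is normal. For $\chi\in X_{M'}$, the map $g\mapsto\chi([g,u])$ is a homomorphism $G_1\to\T$ depending only on $\chi|_M$. Its image is finite, since otherwise its values would accumulate at $1$, contrary to Proposition \ref{rec}. The intersection of the kernels of these finitely many homomorphisms contains a normal subgroup $G_2$ of finite index in $G$. Then $\pi(G_2)$ commutes with $\pi(M')$, and hence with the image of the normal closure of $M'$. By (G1) this normal closure is small, a contradiction.
\end{proof}

\begin{lemma}\label{FC}
If $G$ is a balanced discrete group, then $C_G(\FC(G))$ has finite index.
\end{lemma}

\begin{proof}
Write $\Delta=\FC(G)$. We claim first that $C_G(N)$ has finite index for every abelian $N\leq\Delta$ that is normal in $G$. If not, we can choose $u_n\in N$ and $g_n\in G$ so that $g_n$ commutes with all conjugates of $u_1,\dots,u_{n-1}$, but not with $u_n$. Let $N_0$ be the normal closure of all the $u_n$. Then $\chi^{g_n}\to\chi$ for every $\chi\in\widehat{N_0}$. Each set $\{\chi:\chi([g_n,u_n])\neq1\}$ has Haar measure at least $1/2$, so some $\chi$ lies in infinitely many of them. This contradicts Proposition \ref{rec}, and proves the claim.

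Let $Z=Z(\Delta)$. We show next that $(\Delta\cap G_1)/Z$ is abelian for some normal subgroup $G_1\supseteq Z$ of finite index. Suppose otherwise, and let $Q_1,\dots,Q_{n-1}\leq\Delta/Z$ be finite and normal in $G/Z$. For each non-identity $uZ\in Q_1\cdots Q_{n-1}$, pick an element of $\Delta$ not commuting with $u$. Let $G_1$ be the centraliser of all conjugates of the chosen elements. Then $(\Delta\cap G_1)/Z$ meets $Q_1\cdots Q_{n-1}$ trivially. It is non-abelian, so by (G5) it contains a finite non-abelian normal subgroup $Q_n$ of $G/Z$. Continuing in this way contradicts Proposition \ref{sum}.

Fix $G_1$ as above and put $\Delta_1=\Delta\cap G_1$. By the claim for $G/Z$, the subgroup $G_2=\{g:[g,\Delta_1]\subseteq Z\}$ has finite index. A maximal abelian subgroup $N$ of $\Delta_1$ contains $Z$, and so is normal in $G_2$. By the claim for $G_2$, the group $C_{G_2}(N)$ has finite index. It meets $\Delta_1$ in $N$, so $[\Delta:N]<\infty$. Intersecting $C_{G_2}(N)$ with the centralisers of coset representatives for $N$ in $\Delta$ completes the proof.
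\end{proof}

\begin{lemma}\label{discrete}
A balanced discrete group $G$ is virtually abelian.
\end{lemma}

\begin{proof}
By (G3) it suffices to show that each irreducible representation $\pi$ is finite-dimensional. Passing to a quotient, we assume that $\pi$ is faithful. Let $M$ be maximal among the abelian normal subgroups. By Lemma \ref{spec}, $C=C_G(M)$ has finite index. Define $B$ by $B/M=(C/M)\cap\FC(G/M)$. By Lemma \ref{FC}, $G_1=\{g:[g,B]\subseteq M\}$ has finite index.

Let $N$ be a maximal abelian subgroup of $B\cap G_1$. It contains $M$, and so is normal in $G_1$. Apply Lemma \ref{spec} to the finitely many irreducible summands of $\pi|_{G_1}$. This gives a normal subgroup $G_2$ of finite index in $G$ with $G_2\leq C_{G_1}(N)$. Now $B\cap G_2\leq N$, so $(B\cap G_2)M$ is abelian and normal in $G$, and hence equals $M$. Thus $B/M$ is finite. An element of $C$ with finitely many conjugates modulo $B$ therefore belongs to $B$, and $(\dagger)$ gives $B=C$. So $M$ has finite index, and $\pi$ is finite-dimensional by (G1).
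\end{proof}

\begin{proposition}\label{Moore}
Every balanced locally compact group $G$ is a Moore group.
\end{proposition}

\begin{proof}
By Proposition \ref{SIN}, $G$ is a SIN group. If $\pi$ is irreducible and $K$ is a compact normal subgroup, then $\pi(m_K)$ is $0$ or the identity, and it is non-zero when $K$ is small enough. By (G2), $\pi$ factors through a Lie quotient $G/K$. By Lemma \ref{quotient} we may therefore assume that $G$ is a Lie group. By (G1) and Lemma \ref{index}, we are also free to pass to open subgroups of finite index.

By (G2), $G_0=SZ$, where $S=[G_0,G_0]$ is compact, connected and semisimple, and $Z=Z(G_0)$ has finitely many components. The group $G/G_0$ is balanced, so by Lemma \ref{discrete} we may assume that it is abelian. As $\operatorname{Out}(S)$ is finite, we may also assume that $G=SC$, where $C=C_G(S)$. Then $C\cap G_0=Z$. Hence $Z$ is open in $C$, and $[C,C]\subseteq Z$.

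Because $G$ is a SIN group, $C$ acts on the Lie algebra $\mathfrak z$ of $Z$ through a relatively compact subgroup of $GL(\mathfrak z)$. Suppose that this subgroup is infinite. Then there are $g_n\in C$ whose actions are non-trivial and tend to the identity. Choose finitely many characters of $Z_0$ whose differentials span $\mathfrak z^*$. One of them is moved by infinitely many $g_n$, contradicting Proposition \ref{rec} with $N=Z_0$. So a finite-index subgroup of $C$ centralises $Z_0$. Since $Z/Z_0$ and $\operatorname{Hom}(Z/Z_0,Z_0)$ are finite, a finite-index subgroup centralises $Z$. Replacing $G$ by $C_G(Z)$, we assume that $Z$ is central.

Let $\pi$ be irreducible, and let $\zeta$ be the character by which $Z$ acts. Then $c(x,y)=\zeta([x,y])$ is an alternating bicharacter on the discrete abelian group $C/Z$. Let $N$ be maximal among the subgroups with $Z\leq N\leq C$ and $c(N,N)=1$. By maximality, $x\mapsto c(x,\cdot)$ embeds $C/N$ in $\widehat{N/Z}$.

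Suppose that $C/N$ is infinite. Choose $Z\leq N_1\leq N$, with $N_1/Z$ countable, such that $C$ has infinite image in the compact metrisable group $\widehat{N_1/Z}$. This image is not discrete, so there are $g_n\in C$ for which the characters $c(g_n,\cdot)|_{N_1}$ are non-trivial and tend to $1$. The group $N_1$ is closed, nilpotent and normal in $G$. Since $N_1/\ker\zeta$ is abelian, $\zeta$ extends to a character $\chi$ of $N_1$, which is continuous because $Z$ is open in $N_1$. But $\chi^{g_n}=c(g_n,\cdot)\chi$, contradicting Proposition \ref{rec}.

Thus $SN$ is an open subgroup of finite index, and $\pi(N)$ is central in $\pi(SN)$. Each irreducible summand of $\pi|_{SN}$ is therefore irreducible on the compact group $S$. By (G1), $\pi$ is finite-dimensional.
\end{proof}

\section{Proofs of the Main Results}

\subsection{The Characterisation of Moore Groups}

\begin{proposition}\label{prime}
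If $G$ is a Moore group, then $\nil_\Box(G,\omega)=\nil_\Diamond(G,\omega)$ for every weight $\omega$.
\end{proposition}

\begin{proof}
By (G4) and Lemma \ref{index}, we may assume that $N=\overline{[G,G]}$ is compact and that the finite-dimensional representations separate the points of $G$. Replace $\omega$ by the equivalent weight $x\mapsto\min_{u\in N}\omega(xu)$, which is defined on $G/N$. Let $\A=L^1(G,\omega)$ and $\B=L^1(G/N,\omega)$, and let $q\colon\A\to\B$ be the surjection given by averaging over $N$. As $\B$ is commutative, the two Arens products on $\B^{**}$ are opposite to each other.

Let $\Phi\in\nil_\Box(G,\omega)$, say $(\Phi\Box\A^{**})^{\Box n}=0$. Let $\Psi_1,\dots,\Psi_n\in\A^{**}$, and put
$$\Xi=\Psi_1\Diamond\Phi\Diamond\cdots\Diamond\Psi_n\Diamond\Phi.$$
For an irreducible representation $\pi\colon G\to U(d)$, define a bounded homomorphism $T\colon\A\to M_d(\B)$ by $T(a)=(q(\pi_{ij}a))_{i,j}$. We claim that $T^{**}\Xi=0$.

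Let $V\subseteq M_d(\B^{**})$ be the span of all $G/N$-translates of elements of the range of $T^{**}$. Since $T^{**}(\delta_x*\Psi*\delta_y)$ is a translate of $\pi(x)T^{**}(\Psi)\pi(y)$, and $\pi(G)$ spans $M_d(\C)$, the space $V$ is an $M_d(\C)$-bimodule. Hence $V=M_d(V_0)$ for some subspace $V_0$ of $\B^{**}$. For $\Theta\in\A^{**}$, the element $q^{**}\Theta=\sum_jq^{**}(\pi_{1j}\overline{\pi_{1j}}\Theta)$ is a sum of entries of matrices in $V$. Thus $V=M_d(\B^{**})$.

Translations by $G/N$ can be moved freely through products in $\B^{**}$. It follows that $(T^{**}\Phi\Box M_d(\B^{**}))^{\Box n}=0$. Using matrices with just one non-zero entry, we obtain
$$w_n\Diamond y_n\Diamond\cdots\Diamond w_1\Diamond y_1=y_1\Box w_1\Box\cdots\Box y_n\Box w_n=0$$
for all entries $y_i$ of $T^{**}\Phi$ and all $w_i\in\B^{**}$. Every entry of $T^{**}\Xi$ is a sum of such products, which proves the claim.

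Let $\tau$ be the measure $\pi_{ij}(u^{-1})\,dm_N(u)$. For $a\in\A$,
$$(a*\tau)(x)=\int_Na(xu)\pi_{ij}(u)\,dm_N(u)=\sum_l\pi_{il}(x^{-1})\,q(\pi_{lj}a)(xN).$$
So right convolution by $\tau$ factors boundedly through $T$, and $\Xi*\tau=0$. As $\pi,i,j$ vary, these measures span a dense subspace of $L^1(N)$, by the Stone--Weierstrass theorem. Since $L^1(N)*\A$ is dense in $\A$, we get $\Xi*\A=0$, and hence $\Xi\Diamond\A^{**}=0$. Therefore $(\A^{**}\Diamond\Phi)^{\Diamond(n+1)}=0$, and $\Phi\in\nil_\Diamond(G,\omega)$. The reverse inclusion follows by applying this to $\check\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{prime} shows that (a) implies (b). Clearly (b) implies (c), and (c) implies (a) by Proposition \ref{Moore}. If $G$ is not a Moore group, then (c) fails, so $\rad_\Box(G)\not\subseteq\rad_\Diamond(G)$. Inversion interchanges the two radicals, so the opposite inclusion fails too.
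\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
If the radicals agree, then $G$ is balanced, and so is both a SIN group and a Moore group. By (G2) and the hypothesis, $G_0$ is abelian. With $H$ as in (G3), the abelian group $G_0Z(H)$ is open and has finite index.

Conversely, for an abelian group and any weight the two products are opposite, and so have the same Jacobson radical, as observed in \cite{W3}. Lemma \ref{index} extends this to virtually abelian groups.
\end{proof}

\subsection{A Moore Group with Different Jacobson Radicals}

For a group element $s$ of order two, write $[s]^\pm=\frac12(\delta_1\pm\delta_s)$. Fix $j\in\N$, and let $\Lambda_j=\Z_2\wr Q$, where $Q$ is cyclic of order $2^j$. Let $w$ generate one coordinate of the base group, let $W$ be the product of the other coordinates, and put $\beta=m_Q*m_W$. Then
\begin{equation}\label{lamp}
\|\beta*[w]^-\|=1,\qquad\|[w]^-*\delta_g*\beta\|=2^{-j}\quad(g\in\Lambda_j).
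\end{equation}
The first equality holds because $QW$ and $QWw$ are disjoint. The second holds because $(gx)^{-1}w(gx)\in W$ for all but one $x\in Q$.

Let $D=\bigoplus_\N\Z_2$. In $\Lambda_j\times D\times D$, denote the standard generators of the two central copies of $D$ by $(t_n)$ and $(s_n)$, and let $D_n=\langle t_1,\dots,t_{n-1}\rangle$. Put
$$v_n^\pm=[wt_n]^\pm,\qquad b_n^\pm=\beta*m_{D_n}*[t_n]^\pm*\delta_{s_n}.$$
For $n<n'$ we have
\begin{equation}\label{erase}
b_n^-*m_{D_{n'}}=0,\qquad v_n^-*m_{D_{n'}}=[w]^-*m_{D_{n'}}.
\end{equation}
On the discrete group $G_j=(\Lambda_j\times D\times D)^j$, define
$$\xi_{j,n}^\pm=\frac1j\sum_{i=1}^j(v_n^\pm)^{\otimes(i-1)}\otimes b_n^\pm\otimes(v_n^\pm)^{\otimes(j-i)},\qquad p_{j,n}^\pm=\xi_{j,n}^+\pm\xi_{j,n}^-.$$
Here $\xi_{j,n}^+$ is a probability measure, $\xi_{j,n}^-$ has total mass zero, and $|\xi_{j,n}^-|\leq\xi_{j,n}^+$. Hence the $p_{j,n}^\pm$ are probability measures.

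\begin{lemma}\label{gadget}
\begin{enumerate}
\item[\rm(i)] If $n<n'$ and $g\in G_j$, then $\|\xi_{j,n}^-*\delta_g*p_{j,n'}^\pm\|\leq2^{1-j}$.
\item[\rm(ii)] A convolution product is zero if its factors include $\xi_{j,n}^-$ for $j+1$ different values of $n$.
\item[\rm(iii)] For $k\leq j$ there is $\lambda$ in the unit ball of $\ell^\infty(G_j)$ such that
$$\langle\xi_{j,n_1}^-*\dots*\xi_{j,n_k}^-,\lambda\rangle=\frac{j(j-1)\cdots(j-k+1)}{j^k}\qquad\text{whenever }n_1>\dots>n_k.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expand $\xi_{j,n}^-*\delta_g*\xi_{j,n'}^\pm$ as an average of elementary tensors. In each of them consider the coordinate containing $b_{n'}^\pm$. By \eqref{erase} and \eqref{lamp}, it has norm at most $2^{-j}$. The other coordinates have norm at most $1$. Adding the estimates for the two signs gives (i).

(ii) In every term of the expansion, some coordinate contains both $b_n^-$ and $b_{n'}^-$ with $n<n'$. As $m_{D_{n'}}$ is central, this coordinate vanishes by \eqref{erase}.

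(iii) The product is an average of $j^k$ elementary tensors, indexed by the coordinates $i_1,\dots,i_k$ in which $b_{n_1}^-,\dots,b_{n_k}^-$ occur. A term with a repeated index is zero, as in (ii). In any other term, \eqref{erase} shows that each coordinate is one of
$$v_{n_1}^-*\dots*v_{n_k}^-,\qquad v_{n_1}^-*\dots*v_{n_{k-1}}^-*b_{n_k}^-,\qquad v_{n_1}^-*\dots*v_{n_{r-1}}^-*b_{n_r}^-*[w]^-\quad(r<k).$$
By \eqref{lamp}, $\|b_n^-\|=\|b_n^-*[w]^-\|=1$. Each further factor $v_n^-$ on the left involves a new generator $t_n$, and so preserves the norm. Hence all these terms have norm $1$. On the support of such a term, the generators $s_n$ record the pairs $(i_r,n_r)$. The supports are therefore pairwise disjoint as both $(i_r)$ and $(n_r)$ vary. Let $\lambda$ be the sign of each term on its support, and zero elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $K=\prod_j(\Lambda_j)^j$, $\Gamma=\bigoplus_jD^{2j}$ and $G=K\times\Gamma$. Each $G_j$ is a direct factor of $G$, and $K_n=\prod_{j>n}(\Lambda_j)^j$ is a compact open subgroup. Define
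$$f_n=\frac12\Big(\bigotimes_{j\leq n}p_{j,n}^+-\bigotimes_{j\leq n}p_{j,n}^-\Big)\otimes m_{K_n}\in L^1(G),\qquad\Phi=\lim_nf_n.$$
For $n\geq j$, the image of $f_n$ under the projection $G\to G_j$ is $\xi_{j,n}^-$. By \eqref{Arens} and Lemma \ref{gadget}(iii), $\|\Phi^{\Diamond k}\|\geq j(j-1)\cdots(j-k+1)/j^k$ for all $j\geq k$. Letting $j\to\infty$ gives $\|\Phi^{\Diamond k}\|\geq1$. Thus $\Phi\notin\rad_\Diamond(G)$.

By telescoping, $f_n=\sum_{j\leq n}f_{j,n}$, where
$$f_{j,n}=p_{1,n}^+\otimes\dots\otimes p_{j-1,n}^+\otimes\xi_{j,n}^-\otimes p_{j+1,n}^-\otimes\dots\otimes p_{n,n}^-\otimes m_{K_n}.$$
Let $\Phi_j=\lim_nf_{j,n}$. Lemma \ref{gadget}(ii) shows that $f_{j,n_1}*\delta_{g_1}*\dots*\delta_{g_j}*f_{j,n_{j+1}}=0$ for distinct $n_i\geq j$ and all $g_i\in G$. Integrating over the $g_i$ and taking limits, we find that $(\Phi_j\Box L^1(G)^{**})^{\Box(j+1)}=0$. Hence $\Phi_j\in\rad_\Box(G)$. In the same way, Lemma \ref{gadget}(i) gives $\|f_{j,n}*a*f_{n'}\|\leq2^{1-j}\|a\|$ for $j\leq n<n'$ and $a\in L^1(G)$. Summing over $J<j\leq n$ and taking limits, we obtain
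$$\Big\|\Big(\Phi-\sum_{j\leq J}\Phi_j\Big)\Box\Psi\Box\Phi\Big\|\leq2^{1-J}\|\Psi\|\qquad(J\in\N,\ \Psi\in L^1(G)^{**}).$$
The radical is a closed ideal, so $\Phi\Box\Psi\Box\Phi\in\rad_\Box(G)$ for all $\Psi$. The quotient by the radical has no non-zero nilpotent ideals, and therefore $\Phi\in\rad_\Box(G)$.
\end{proof}

\begin{remark}
Theorem \ref{A} settles Question \ref{Q} for the prime radical. For the Jacobson radical it reduces the question to Moore groups, and Theorem \ref{C} shows that both answers occur among these. We have not determined exactly which Moore groups have equal Jacobson radicals. In particular, we do not know the answer for $SU(2)\times\Z$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BR} V. Bergelson and J. Rosenblatt, Mixing actions of groups, \emph{Illinois J. Math.} 32 (1988), 65--80.
\bibitem{BK} H. F. Bohnenblust and S. Karlin, Geometrical properties of the unit sphere of Banach algebras, \emph{Ann. of Math.} 62 (1955), 217--229.
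\bibitem{CY} P. Civin and B. Yood, The second conjugate space of a Banach algebra as an algebra, \emph{Pacific J. Math.} 11 (1961), 847--870.
\bibitem{DL} H. G. Dales and A. T.-M. Lau, The second duals of Beurling algebras, \emph{Mem. Amer. Math. Soc.} 177 (2005), no. 836.
\bibitem{Di} P. G. Dixon, Semiprime Banach algebras, \emph{J. London Math. Soc.} (2) 6 (1973), 676--678.
\bibitem{Gr} E. E. Granirer, The radical of $L^\infty(G)^*$, \emph{Proc. Amer. Math. Soc.} 41 (1973), 321--324.
\bibitem{GM} S. Grosser and M. Moskowitz, Compactness conditions in topological groups, \emph{J. Reine Angew. Math.} 246 (1971), 1--40.
\bibitem{HHN} E. Habbestad, L. Hataishi and S. Neshveyev, Noncommutative Poisson boundaries and Furstenberg--Hamana boundaries of Drinfeld doubles, arXiv:2105.03175.
\bibitem{Ha} M. Hamana, Injective envelopes of C*-dynamical systems, \emph{T\^ohoku Math. J.} 37 (1985), 463--487.
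\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract Harmonic Analysis I}, Springer, 1963.
\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, de Gruyter, 1998.
\bibitem{Mo} C. C. Moore, Groups with finite dimensional irreducible representations, \emph{Trans. Amer. Math. Soc.} 166 (1972), 401--410.
\bibitem{Pa} D. S. Passman, \emph{Infinite Crossed Products}, Academic Press, 1989.
\bibitem{Re} H. Reiter, \emph{$L^1$-Algebras and Segal Algebras}, Lecture Notes in Math. 231, Springer, 1971.
\bibitem{Rob} L. C. Robertson, A note on the structure of Moore groups, \emph{Bull. Amer. Math. Soc.} 75 (1969), 594--599.
\bibitem{Ro} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.
\bibitem{Th} E. Thoma, Eine Charakterisierung diskreter Gruppen vom Typ I, \emph{Invent. Math.} 6 (1968), 190--196.
\bibitem{W1} J. T. White, The radical of the bidual of a Beurling algebra, arXiv:1708.09635.
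\bibitem{W2} J. T. White, On algebras associated with invariant means on the subnormal subgroups of an amenable group, arXiv:2008.09069.
\bibitem{W3} J. T. White, Radicals of biduals of Beurling algebras can be different for the two Arens products, arXiv:2602.02764.
\end{thebibliography}

\end{document}
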